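# Localization of steady superconducting states in the presence of strong electric currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady states of the Ginzburg–Landau equations for a current-carrying wire. Almog, Helffer and Pan proved that, for large $\kappa$, the order parameter is exponentially small where the normal magnetic field exceeds the bulk critical value, and that its $L^2$ norm is $O(\kappa^{-1/6})$. We prove exponential decay everywhere away from a single equipotential line. We improve the exponent $1/6$ to $1/3$ in general, and to $1/2$ for non-degenerate contacts, up to logarithms. We also show that non-normal steady states exist for all large $\kappa$ outside a discrete set. Finally, we prove their conjecture on the large domain limit in a stronger form: superconductivity is confined to a neighbourhood of one point.

## 1. Introduction

Time-independent solutions of the Ginzburg–Landau model with an applied current satisfy
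$$
\begin{aligned}
&-\nabla_{\kappa A}^2\psi+i\kappa\phi\psi=\kappa^2(1-|\psi|^2)\psi &&\text{in }\Omega,\\
&\operatorname{curl}^2A+c^{-1}\nabla\phi=\kappa^{-1}\operatorname{Im}(\bar\psi\nabla_{\kappa A}\psi)&&\text{in }\Omega,\\
&\psi=0\ \text{ on }\partial\Omega_c,\qquad \nabla_{\kappa A}\psi\cdot\nu=0\ \text{ on }\partial\Omega_i,\\
&\partial_\nu\phi=-c\kappa J\ \text{ on }\partial\Omega,\qquad \frac1{|\partial\Omega|}\int_{\partial\Omega}\operatorname{curl}A\,ds=\kappa h_{ex}.
\end{aligned}\tag{1.1}
$$
Here $\psi$ is the order parameter, $A$ and $\phi$ are the magnetic and electric potentials, $\nabla_A=\nabla-iA$, and $c>0$ is fixed. Solutions are taken in $H^1$, in the Coulomb gauge.

We work in the setting of [5]. The boundary of the simply connected domain $\Omega\subset\mathbb R^2$ consists of four $C^3$ arcs. Two opposite arcs form the contacts $\partial\Omega_c$, and the other two form the insulators $\partial\Omega_i$. Near the corners the arcs are straight and perpendicular. The current $J\in C^2(\overline{\partial\Omega_c})$ has zero integral, does not vanish on $\overline{\partial\Omega_c}$, and is extended by zero to $\partial\Omega_i$.

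The normal state is the solution $(0,\kappa A_n,c\kappa\phi_n)$ with $\int_\Omega\phi_n=0$. Set $B_n=\operatorname{curl}A_n$. The function $f_n=B_n+i\phi_n$ is holomorphic. By [3, §2], $f_n\in C^1(\overline\Omega)$, $f_n'\neq0$ on $\overline\Omega$, $B_n$ takes constant values $h_1<h_2$ on the insulators, and each intermediate level set of $B_n$ is an arc joining the contacts. Hence $f_n$ is a bi-Lipschitz map of $\overline\Omega$ onto
$$
\{t+iy:\ h_1\le t\le h_2,\ \gamma_-(t)\le y\le\gamma_+(t)\},\tag{1.2}
$$
where $\gamma_-<\gamma_+$ are $C^1$ functions whose graphs are the images of the contacts. As in [5], we assume $h_1<0<h_2$.

The main theorem of Almog, Helffer and Pan [5, Theorem 1.1] gives $\int_{\mathcal K}|\psi|^2\le Ce^{-\alpha\kappa}$ for compact sets $\mathcal K\subset\{|B_n|>1\}$ that avoid the insulators. The $j$-th insulator need not be avoided if $|h_j|>1/\Theta_0$, where $\Theta_0\approx0.59$ is the de Gennes constant. In the region $|B_n|\le1$, only the bound $\|\psi\|_2\le C\kappa^{-1/6}$ is obtained [5, Proposition 1.2]. We know of no later improvement.

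Our first theorem shows that the decay holds in that region too, except near one curve.

**Theorem 1.1.** *There exist $C,\alpha,\kappa_0>0$ with the following property. Let $\kappa\ge\kappa_0$, let $(\psi,A,\phi)$ solve (1.1) with $\psi\not\equiv0$, and set $\tau=\|\psi\|_2^{-2}\int_\Omega\phi_n|\psi|^2$. Then*
$$
\int_\Omega e^{\alpha\kappa(\phi_n-\tau)^2}|\psi|^2\,dx\le C\|\psi\|_2^2.\tag{1.3}
$$
*Moreover, for $\delta>0$ let*
$$
\Sigma_\delta=\big\{|\phi_n-\tau|<\delta\big\}\cap\big\{\operatorname{dist}\big(B_n,[-1,1]\cup\{h_1,h_2\}\big)<\delta\big\}.
$$
*Then $\int_{\Omega\setminus\Sigma_\delta}|\psi|^2\le C_\delta e^{-\alpha_\delta\kappa}$ for some positive $C_\delta,\alpha_\delta$ independent of $\kappa$ and of the solution.*

When $|h_j|>1/\Theta_0$, the value $h_j$ can be deleted from the definition of $\Sigma_\delta$, by the result of [5] just quoted.

Estimate (1.3) implies $\|\psi\|_2^2\le C\kappa^{-1/2}$, but the balance of forces gives more. We call the contacts *non-degenerate* if, for some finite set $Z_0\subset[h_1,h_2]$ and some $C$,
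$$
\operatorname{dist}(t,Z_0)\,|\gamma_\pm''(t)|\le C|\gamma_\pm'(t)|\qquad(h_1<t<h_2).\tag{N}
$$
This holds if each of $\gamma_\pm$ is either constant, as for a rectangle with uniform current, or smooth on $[h_1,h_2]$ with critical points of finite order only.

**Theorem 1.2.** *For large $\kappa$, every solution of (1.1) satisfies*
$$
\|\psi\|_2^2\le C\Big(\frac{\log\kappa}{\kappa}\Big)^{2/3}.
$$
*If (N) holds, then*
$$
\|\psi\|_2^2\le C\,\frac{\log\kappa}{\kappa}.
$$

We expect the second bound to be sharp (Remark 3.2), but we do not prove a matching lower bound. We do not know whether (N) can be dropped.

The existence of solutions with $\psi\not\equiv0$ is left open in [5, §3]. Such solutions have been constructed for reduced models without magnetic field [2, 11]. The linear instability of the normal state is reduced in [3], under an orthogonality assumption, to a half-plane problem whose spectrum is shown in [4] to be non-empty for small and for large $c$.

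**Theorem 1.3.** *For every $c>0$ there exist $\kappa_0$ and a set $\mathcal E$ with no accumulation point in $(0,\infty)$ such that (1.1) has a solution with $\psi\not\equiv0$ for all $\kappa\in[\kappa_0,\infty)\setminus\mathcal E$.*

Finally, consider the large domain problem. This is (1.1) with $\kappa=c=1$ on $\Omega^R=R\Omega$, with $J$ replaced by $FR^{-1}J(\cdot/R)$ and $h_{ex}$ by $Fh_{ex}$. The sign of $J$ is the one for which the normal fields are $Ff_n(\cdot/R)$, as in [5, §5]. For $F=R^\gamma$ with $0<\gamma<1$, Proposition 1.4 of [5] gives $\int_{R\mathcal K}|\psi|^2\le Ce^{-\alpha R}$ for *some* compact set $\mathcal K$. Conjecture 1.5 there asserts this for *every* compact $\mathcal K\subset\Omega\setminus B_n^{-1}(0)$.

**Theorem 1.4.** *There exist $C,\alpha>0$ such that, for all $1\le F\le R$ and every solution of the large domain problem, there are $\tau\in\mathbb R$ and $x_R\in\overline{\Omega^R}$ with $B_n(x_R/R)=0$ for which*
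$$
\|\operatorname{curl}A-FB_n(\cdot/R)\|_\infty+\|\phi-F(\phi_n(\cdot/R)-\tau)\|_\infty\le C,\tag{1.4}
$$
$$
\int_{\Omega^R\cap\{|x-x_R|\ge CR/F\}}\exp\Big(\alpha\sqrt{F/R}\;|x-x_R|^{3/2}\Big)|\psi|^2\,dx\le C.\tag{1.5}
$$
*In particular, Conjecture 1.5 of [5] holds, with $e^{-\alpha R}$ improved to $e^{-\alpha R^{1+\gamma/2}}$.*

Section 2 collects some identities. Section 3 proves Theorems 1.1 and 1.2, Section 4 proves Theorem 1.3, and Section 5 treats large domains.

## 2. Preliminaries

Constants depend only on $\Omega,J,h_{ex},c$ unless indicated otherwise, and $\|\cdot\|$ is the $L^2$ norm. We write $X^\perp=(-X_2,X_1)$, so that $\nabla\phi_n=\nabla^\perp B_n$, and we set
$$
D=\nabla_{\kappa A},\quad \rho=|\psi|,\quad j=\operatorname{Im}(\bar\psi D\psi),\quad B=\operatorname{curl}A,\quad b=B/\kappa,\quad v=\phi/\kappa .
$$
By [5, §3] and the elliptic estimates in [3, Appendices A, B], we have $\rho\le1$, $b=B_n$ on $\partial\Omega$, and $\psi,B,\phi\in W^{2,p}(\Omega)$ for some $p>2$.

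The first equation of (1.1) and the relation $[D_1,D_2]=-i\kappa^2b$ give
$$
\operatorname{div}j=\kappa^2v\rho^2,\qquad |\operatorname{curl}j+\kappa^2b\rho^2|\le|D\psi|^2,\qquad \tfrac12\Delta\rho^2=|D\psi|^2-\kappa^2\rho^2(1-\rho^2).\tag{2.1}
$$
Also $j\cdot\nu=\partial_\nu\rho^2=0$ on $\partial\Omega$. Testing the equation with $\zeta^2\psi$, for real Lipschitz $\zeta$, gives
$$
\|D(\zeta\psi)\|\le\kappa\|\zeta\psi\|+\|\psi\nabla\zeta\|,\qquad \|\zeta D\psi\|\le\kappa\|\zeta\psi\|+2\|\psi\nabla\zeta\|.\tag{2.2}
$$
We use the diamagnetic inequality $|\nabla|u||\le|Du|$, and the bound [6, Theorem 2.9]
$$
\kappa^2\Big|\int b|u|^2\Big|\le\|Du\|^2\qquad(u\in H^1_0).\tag{2.3}
$$

The next lemma rests on the stress-energy tensor; see [12], and [13] for its use with applied currents. Let $\mathbf e=|D\psi|^2+\kappa^2\rho^2$. By (2.2), $\int\mathbf e\le2\kappa^2\|\psi\|^2$.

**Lemma 2.1.** *If $X$ is a Lipschitz vector field tangent to $\partial\Omega$, then*
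$$
\kappa^2\Big|\int_\Omega(vX+bX^\perp)\cdot j\Big|\le C\int_\Omega|\nabla X|\,\mathbf e .
$$

*Proof.* Let
$$
T_{kl}=2\operatorname{Re}(\overline{D_k\psi}\,D_l\psi)-\delta_{kl}\big(|D\psi|^2-\kappa^2\rho^2+\tfrac12\kappa^2\rho^4\big).
$$
The equation gives
$$
\sum_l\partial_lT_{kl}=2\operatorname{Re}\sum_l\overline{[D_l,D_k]\psi}\,D_l\psi+2\kappa^2vj_k,
$$
that is, $\operatorname{div}T=2\kappa^2(vj-bj^\perp)$. Both boundary conditions for $\psi$ make $T\nu$ parallel to $\nu$. Hence $\int X\cdot\operatorname{div}T=-\int\nabla X:T$, and $|T|\le C\mathbf e$. ∎

## 3. Steady states in the large $\kappa$ limit

Let $\psi\not\equiv0$, and set
$$
M=\|\psi\|^2,\qquad P=\phi_n-\tau,\qquad b_1=b-B_n,\qquad v_1=v-cP .
$$
Note that $|P|\le C$.

**Lemma 3.1.** *For every $u\in H^1(\Omega)$,*
$$
\int(|b_1|+|v_1|)|u|^2\le C\kappa^{-1/2}\big(\|u\|^2+\kappa^{-2}\|Du\|^2\big).\tag{3.1}
$$
*Furthermore,*
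$$
\int(b_1^2+v_1^2)\rho^2\le C\kappa^{-2}M.\tag{3.2}
$$

*Proof.* We have $-\nabla^\perp b_1+c^{-1}\nabla v_1=\kappa^{-2}j$ with $b_1\in H_0^1$, so the two terms on the left are orthogonal. Hence $\|\nabla b_1\|+\|\nabla v_1\|\le C\kappa^{-1}M^{1/2}$.

By (2.1) and the choice of $\tau$, $\int v_1\rho^2=0$. If $m$ is the mean of $v_1$ over $\Omega$, it follows that
$$
\int v_1^2\rho^2\le\|v_1-m\|^2,\qquad |m|\le M^{-1/2}\|v_1-m\|.
$$
The Poincaré and Sobolev inequalities now give (3.2) and $\|b_1\|_4+\|v_1\|_4\le C/\kappa$. Estimate (3.1) follows from Hölder's inequality and $\|u\|_{8/3}^2\le C\|u\|^{3/2}(\|u\|+\|Du\|)^{1/2}$. ∎

*Proof of Theorem 1.1.*

*Step 1: Proof of (1.3).* Let $t=\sqrt\kappa P$ and $G(t)=te^{\alpha t^2}$, where $0<\alpha\le1$. Multiplying $\operatorname{div}j=\kappa^2v\rho^2$ by $G(t)$ and integrating gives
$$
c\int t^2e^{\alpha t^2}\rho^2\le\sqrt\kappa\int|v_1||G|\rho^2+\frac C\kappa\int G'\rho|D\psi| .
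$$
Let $\zeta^2$ be either $(1+t^2)^{1/2}e^{\alpha t^2}$ or $G'=(1+2\alpha t^2)e^{\alpha t^2}$. Since $|t|\le C\sqrt\kappa$, we have $|\nabla\zeta|\le C\kappa\zeta$. Thus (2.2) gives $\|D(\zeta\psi)\|+\|\zeta D\psi\|\le C\kappa\|\zeta\psi\|$.

We use the first choice of $\zeta$, with (3.1), for the first term on the right, and the second choice for the second term. This yields
$$
c\int t^2e^{\alpha t^2}\rho^2\le C_1\int(1+|t|+\alpha t^2)e^{\alpha t^2}\rho^2,
$$
with $C_1$ independent of $\alpha$. Take $\alpha\le c/(2C_1)$. Then $\int e^{\alpha t^2}\rho^2\le C\int_{|t|\le C}\rho^2\le CM$.

*Step 2: Decay along the equipotential.* This is the argument of [5]. Let $I$ be one of the intervals $(h_1+\delta/2,-1-\delta/2)$ and $(1+\delta/2,h_2-\delta/2)$, if it is non-empty. Set $u=(e^{\alpha\kappa\operatorname{dist}(B_n,\mathbb R\setminus I)}-1)\psi\in H_0^1$. By (2.3) and (2.2),
$$
(1+\tfrac\delta2)\|u\|^2\le\kappa^{-2}\|Du\|^2+\int|b_1||u|^2,\qquad \kappa^{-1}\|Du\|\le\|u\|+C\alpha(\|u\|+\|\psi\|).
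$$
For $\alpha$ small and $\kappa$ large in terms of $\delta$, (3.1) gives $\|u\|\le C_\delta$. Together with (1.3), this proves the estimate outside $\Sigma_\delta$. ∎

*Proof of Theorem 1.2.*

*Step 1: A virial inequality.* Let $Z\subset[h_1,h_2]$ be a finite set containing $0,h_1,h_2$, and let $w=\operatorname{dist}(B_n,Z)$. Then $w\le|B_n|$, and $w$ is at most a constant times the distance to the corners. Rescaled Schauder estimates therefore give
$$
w|f_n''|+w|\gamma_\pm''(B_n)|\le C .
$$
Let $\lambda$ be locally Lipschitz on $\{w>0\}$, with $|\lambda|\le C$ and $w|\nabla\lambda|$ bounded. Suppose that $\lambda=\gamma_\pm'(B_n)$ on the contact $\{\phi_n=\gamma_\pm(B_n)\}$. Set
$$
X=\frac{w^2}{B_n}\,(\nabla B_n+\lambda\nabla\phi_n).
$$
This field vanishes on the insulators. On a contact it is orthogonal to the normal vector $\nabla\phi_n-\gamma_\pm'\nabla B_n$. Also $|X|\le Cw$ and $|\nabla X|\le C(1+w|\nabla\lambda|)$.

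Since $B_nX^\perp=w^2(\nabla P-\lambda\nabla B_n)$, we have
$$
vX+bX^\perp=\nabla(w^2P)+E,\qquad |E|\le C\big(w|P|+w^2|\lambda|+|b_1|+|v_1|\big).
$$
By (2.1),
$$
-\kappa^2\int\nabla(w^2P)\cdot j=\kappa^4\int w^2P(cP+v_1)\rho^2 .
$$
We insert this in Lemma 2.1 and use $|j|\le\rho|D\psi|$, the Cauchy–Schwarz inequality and (3.2). The result is
$$
\kappa^4\int w^2P^2\rho^2\le C\kappa^2M+C\int w|\nabla\lambda|\,\mathbf e+C\kappa^2\int w^2|\lambda|\rho|D\psi| .\tag{3.3}
$$
In the coordinates (1.2), the set $\{w|P|\le\sigma\}$ has area at most $C(\#Z)\,\sigma\log(1/\sigma)$ for $\sigma\le1/2$. Since $\rho\le1$,
$$
M\le C(\#Z)\,\sigma\log\frac1\sigma+\sigma^{-2}\int w^2P^2\rho^2 .\tag{3.4}
$$
Fix $\theta\in C_c^\infty(-1,1)$ with $\theta(0)=1$.

*Step 2: General contacts.* Take $Z=\{0,h_1,h_2\}$ and
$$
\lambda=\sum_\pm\gamma_\pm'(B_n)\,\theta\big(\kappa(\phi_n-\gamma_\pm(B_n))\big).
$$
This function is supported in a boundary layer $\mathcal C$ of width $C/\kappa$, and $w|\nabla\lambda|\le C\kappa$. Applying (2.2) with a cutoff for a layer twice as wide gives $\int_{\mathcal C}\mathbf e\le C\kappa$. Hence the right side of (3.3) is at most $C\kappa^2$. The first assertion follows from (3.4) with $\sigma=\kappa^{-2/3}(\log\kappa)^{-1/3}$.

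*Step 3: Non-degenerate contacts.* We may assume $\{0,h_1,h_2\}\subset Z_0$. By (N) and Gronwall's inequality, on each component of $[h_1,h_2]\setminus Z_0$ the function $\gamma_\pm'$ vanishes either identically or nowhere. In the latter case $\gamma_\pm-\tau$ has at most one zero there. Let $Z$ consist of $Z_0$ and these zeros, so that $\#Z\le3\,\#Z_0$.

Let $d=\operatorname{dist}(t,Z)$ and suppose $\gamma_\pm'(t)\ne0$. On $[t-d/2,t+d/2]$ the function $\gamma_\pm-\tau$ has no zero, and by (N) its derivative is comparable to $\gamma_\pm'(t)$. Thus
$$
w\,|\gamma_\pm'(B_n)|\le C|\gamma_\pm(B_n)-\tau|.\tag{3.5}
$$
Let $\chi_\pm$ be a fixed cutoff equal to $1$ near the corresponding contact and to $0$ near the other one. On $\{w>0\}$ set
$$
\lambda=\sum_\pm\chi_\pm\,\gamma_\pm'(B_n)\,\theta\Big(\frac{2P}{\gamma_\pm(B_n)-\tau}-2\Big),
$$
where a term is read as zero if $\gamma'_\pm(B_n)=0$. On the support of each term, $|P|$ is comparable to $|\gamma_\pm(B_n)-\tau|$. So (3.5) gives $w|\nabla\lambda|\le C$ and $w|\lambda|\le C|P|$.

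The last term of (3.3) can now be absorbed by the Cauchy–Schwarz inequality, and we obtain
$$
\int w^2P^2\rho^2\le C\kappa^{-2}M .
$$
Taking $\sigma=\Lambda/\kappa$ in (3.4), with $\Lambda$ a large constant, gives $M\le C\kappa^{-1}\log\kappa+M/2$. ∎

**Remark 3.2.** The following is only a heuristic. In a small constant field $b$, a vortex-free stripe has the profile $\rho^2\approx(1-\kappa^2b^2y^2)_+$, and hence width of order $1/(\kappa|b|)$. Such a stripe, laid along an equipotential in the region $\kappa^{-1/2}<|B_n|<1$, has mass of order $\kappa^{-1}\log\kappa$.

## 4. Existence of non-normal steady states

Let $\mathcal H=\{u\in H^1(\Omega):u|_{\partial\Omega_c}=0\}$, and let
$$
L_\kappa=-\kappa^{-2}\nabla^2_{\kappa^2A_n}+ic\phi_n
$$
be the operator with form domain $\mathcal H$. It has compact resolvent, and its numerical range lies in $\{\operatorname{Re}\lambda\ge0,\ |\operatorname{Im}\lambda|\le C\}$. Let $\mathcal E$ be the set of $\kappa>0$ for which $L_\kappa$ has an eigenvalue with real part $1$. Theorem 1.3 follows from the next three statements.

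**Proposition 4.1.** *For all large $\kappa$, $L_\kappa$ has an eigenvalue with real part less than $1$.*

*Proof.* By the diamagnetic inequality and Trotter's formula, the kernel $k_s$ of $e^{-sL_\kappa}$ is dominated by the Neumann heat kernel at time $s/\kappa^2$. Hence (see [10])
$$
|k_s(x,y)|\le C\kappa^2s^{-1}e^{-\kappa^2|x-y|^2/(Cs)}\qquad(0<s\le\kappa^2).\tag{4.1}
$$
Fix $x\in\Omega$, dilate by $\kappa$ about $x$, and change gauge. The coefficients then converge locally, with their derivatives, to those of the operator on $\mathbb R^2$ with constant field $B_n(x)$ and constant potential $ic\phi_n(x)$. By (4.1) and interior parabolic estimates, the rescaled kernels converge locally uniformly for $s>0$ to the unique Gaussian-bounded fundamental solution of the limit problem. This is given by Mehler's formula. By dominated convergence, for each $s>0$,
$$
\kappa^{-2}\operatorname{Tr}e^{-sL_\kappa}\to\mathcal T(s):=\frac1{4\pi}\int_\Omega\frac{B_n}{\sinh(sB_n)}\,e^{-ics\phi_n}\,dx .
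$$

Suppose that, along a sequence $\kappa\to\infty$, all eigenvalues $\lambda_k$ satisfy $\operatorname{Re}\lambda_k\ge1$. Lidskii's theorem, Weyl's inequality [14] and (4.1) give, for $s\ge1$,
$$
|\operatorname{Tr}e^{-sL_\kappa}|\le e^{1-s}\sum_ke^{-\operatorname{Re}\lambda_k}\le e^{1-s}\|e^{-L_\kappa/2}\|_{HS}^2\le C\kappa^2e^{-s}.
$$
Thus $|\mathcal T(s)|\le Ce^{-s}$.

Now compute $\mathcal T(s)$ in the coordinates (1.2). The Jacobian $a(t,y)=|f_n'|^{-2}$ is positive, and is $C^1$ up to the boundary near $t=0$. Values of $t$ outside a neighbourhood of $0$ contribute an exponentially small amount. Integrate by parts in $y$, apply the Riemann–Lebesgue lemma to the remainder, and substitute $t=u/s$. As $s\to\infty$,
$$
4\pi ic\,s^3\,\mathcal T(s)=m_-e^{-ics\gamma_-(0)}-m_+e^{-ics\gamma_+(0)}+o(1),
$$
where
$$
m_\pm=a(0,\gamma_\pm(0))\int_{\mathbb R}\frac{u\,e^{-ic\gamma_\pm'(0)u}}{\sinh u}\,du=\frac{\pi^2a(0,\gamma_\pm(0))}{2\cosh^2(\pi c\gamma_\pm'(0)/2)}>0 .
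$$
Since $\gamma_+(0)\ne\gamma_-(0)$, the quantity $s^3\mathcal T(s)$ does not tend to zero. This is a contradiction. ∎

**Lemma 4.2.** *The set $\mathcal E$ has no accumulation point in $(0,\infty)$.*

*Proof.* Let $\mathcal E'\supset\mathcal E$ be the set of $\kappa$ for which two eigenvalues, possibly equal, satisfy $\lambda+\overline{\lambda'}=2$. Near a given value of $\kappa$, choose a fixed contour in the resolvent set that encloses all eigenvalues with real part at most $2$. Locally, $\mathcal E'$ is the zero set of $\prod_{k,l}(\lambda_k+\bar\lambda_l-2)$, the product being over the enclosed eigenvalues. This product is real analytic in $\kappa$, because $L_\kappa$ is an analytic family.

Hence the accumulation points of $\mathcal E'$ form an open and closed subset of $(0,\infty)$. The diamagnetic and Poincaré inequalities give $\operatorname{Re}\lambda_k\ge1/(C\kappa^2)$, so $\mathcal E'$ contains no small $\kappa$. The set of accumulation points is therefore empty. ∎

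**Proposition 4.3.** *If $\kappa\notin\mathcal E$ and $L_\kappa$ has an eigenvalue with real part less than $1$, then (1.1) has a solution with $\psi\not\equiv0$.*

*Proof.* As in complex bifurcation theory [8], the point is that all eigenvalues contribute to the degree with the same sign. Constants in this proof may depend on $\kappa$.

*Step 1: The fields.* Given a bounded $\psi\in\mathcal H$, write $A=\kappa A_n+A_1$ and $\phi=c\kappa\phi_n+\phi_1$. Let $\mathcal V$ be the space of divergence-free $H^1$ fields tangent to $\partial\Omega$. Define $A_1\in\mathcal V$, and $\phi_1\in H^1$ with zero mean, by
$$
\int\operatorname{curl}A_1\operatorname{curl}V=\frac1\kappa\int j\cdot V\quad(V\in\mathcal V),\qquad \int\nabla\phi_1\cdot\nabla\eta=\frac c\kappa\int j\cdot\nabla\eta\quad(\eta\in H^1),
$$
where $j=\operatorname{Im}(\bar\psi\nabla\psi)-\kappa|\psi|^2A$. These problems are uniquely solvable by the Lax–Milgram lemma. By the Helmholtz decomposition, they are equivalent to the second and fourth lines of (1.1). The Sobolev inequality, and duality with the $H^2$ estimate for the Neumann problem, give
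$$
\|A_1\|_{H^1}+\|\phi_1\|\le C\|j\|_{3/2}.\tag{4.2}
$$

*Step 2: A finite-dimensional problem.* Let $E_N\subset\mathcal H$ be spanned by the first $N$ eigenfunctions of the Laplacian with form domain $\mathcal H$. For $r\ge0$ and $u\in E_N$ with $\|u\|=1$, let $(A,\phi)$ be the fields of $\psi=ru$. Let $\mathcal N_{r,u}$ be the operator on $E_N$ with quadratic form
$$
z\mapsto\kappa^{-2}\|\nabla_{\kappa A}z\|^2+\int(i\kappa^{-1}\phi+r^2|u|^2)|z|^2 .
$$
It depends continuously on $r$ and on the class of $u$ in the complex projective space $\mathbb P(E_N)$.

For $r=0$ it is the Galerkin matrix of $L_\kappa$. Galerkin resolvents converge in norm [7]. So for large $N$ this matrix has an eigenvalue with real part less than $1$, and none with real part $1$.

On $\mathbb P(E_N)$ consider the vector field and the function
$$
Y_r=\mathcal N_{r,u}u-\langle\mathcal N_{r,u}u,u\rangle u,\qquad q_r=\operatorname{Re}\langle\mathcal N_{r,u}u,u\rangle .
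$$
Suppose that $Y_r$ never vanishes at a point where $q_r=1$. Then the total index of $Y_r$ in $\{q_r<1\}$ is independent of $r$. For $r^2>|\Omega|$ this set is empty, since $q_r\ge r^2/|\Omega|$. For $r=0$, perturb the matrix slightly to make its eigenvalues simple. Then $Y_0$ is holomorphic with non-degenerate zeros, each of index $+1$, so the total index is positive. This contradiction yields $r_N,u_N$ and $\omega_N\in\mathbb R$ with
$$
\mathcal N_{r_N,u_N}u_N=(1+i\omega_N)u_N .
$$

*Step 3: The limit.* We have $\kappa^{-2}\|Du_N\|^2+r_N^2\|u_N\|_4^4=1$. Hence $r_N$ is bounded, $|u_N|$ is bounded in $H^1$, and the currents are bounded in $L^{3/2}$. By (4.2), the potentials $A$ and $\phi$ are bounded in $H^1$ and $L^2$ respectively. Therefore $u_N$ is bounded in $H^1$ and $\omega_N$ is bounded.

Along a subsequence, $u_N$ and the magnetic potentials converge weakly in $H^1$ and strongly in every $L^p$, $p<\infty$. So the equations pass to the limit, the one for $\phi_1$ being tested against $H^2$ functions with zero normal derivative. Let $(r,u,\omega)$ be the limit, so that $\|u\|=1$.

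If $r=0$, then $1+i\omega$ is an eigenvalue of $L_\kappa$, which is excluded. Thus $\psi=ru\not\equiv0$ solves the first equation of (1.1), with electric potential $\phi-\kappa\omega$. Testing it with $(|\psi|-1)_+\psi/|\psi|$ gives $|\psi|\le1$. Hence $j\in L^2$ and $\phi\in H^1$, and we have a solution of (1.1). ∎

## 5. Large domains

In this section $\kappa=c=1$, $U=\Omega^R$ and $\epsilon=F/R\le1$. We may assume $\psi\not\equiv0$. Set
$$
f=B+i\phi,\qquad H(x)=F\big(f_n(x/R)-i\tau\big),\qquad g=f-H .
$$
The function $H$ is holomorphic, and $|H(x)-H(y)|$ is comparable to $\epsilon|x-y|$. On $\partial U$ we have $\operatorname{Re}g=0$ and $\partial_\nu\operatorname{Im}g=0$.

For $e\in\{\pm1,\pm i\}$ write $f_e=\operatorname{Re}(\bar ef)$, and define $g_e$ and $H_e$ likewise. Choose $\tau\in\mathbb R$ to minimize
$$
K=\max_e\|g_e\|_\infty .
$$
The main task is to prove $K\le C$. Throughout, $d$ denotes the distance to the insulators.

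The second equation of (1.1) reads $2\bar\partial f=2\bar\partial g=i(j_1+ij_2)$. Put $V_{\pm1}=\pm j^\perp+\nabla\rho^2$ and $V_{\pm i}=\pm j+\nabla\rho^2$. Then
$$
\nabla(f_e+\rho^2)=V_e-\nabla^\perp f_{ie},\qquad|V_e|\le3\rho|D\psi|,\tag{5.1}
$$
and the same holds with $g$ in place of $f$. The field $V_e$ vanishes on the contacts, and $V_{\pm i}\cdot\nu=0$ on all of $\partial U$.

Since $\Delta\phi=\operatorname{div}j=\rho^2\phi$ and $\Delta B=-\operatorname{curl}j$, (2.1) gives
$$
\Delta(g_e+\rho^2)=\Delta(f_e+\rho^2)\ge|D\psi|^2+\rho^2(f_e+\rho^2-2).\tag{5.2}
$$
For $e=\pm1$ this is a variant of an inequality used in [1] and [5, Lemma 5.2].

As in that lemma, let $w$ solve $\Delta w=\rho^2w$ with $w=B$ on $\partial U$. The maximum principle applied to $\pm(B-w)+\rho^2-2$ gives $|B-w|\le2$. It also gives $|w|\le CF$.

Next, let $\phi_0=F\phi_n(\cdot/R)$. Each of the functions $z=\pm(\phi-\phi_0)-\|\phi_0\|_\infty$ satisfies $\Delta z\ge\rho^2z$ and $\partial_\nu z=0$, so $z\le0$. Therefore
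$$
K\le CF,\qquad|\tau|\le C.\tag{5.3}
$$

**Lemma 5.1.** *There exist $K_0,C,\alpha>0$ such that, if $F\ge K_0$ and $K'\ge\max(K,K_0)$, then*
$$
\int_{|H|\ge16K'}e^{\alpha|H|^{3/2}/\epsilon}\rho^2\le C.\tag{5.4}
$$

*Proof.* Let $\zeta$ be Lipschitz and supported in $\{|H|\ge4K'\}$. Choose functions $\chi_e$ of $\arg H$ with $\sum_e\chi_e^2=1$ and $H_e\ge|H|/2$ on the support of $\chi_e$. On the support of $u=\zeta\chi_e\psi$ we have $f_e\ge|H|/4$ and $|\nabla\chi_e|\le C$.

For $e=\pm i$, testing $\operatorname{div}j=\phi\rho^2$ with $(\zeta\chi_e)^2$ gives
$$
\int|H||u|^2\le8\|\psi\nabla(\zeta\chi_e)\|\,\|Du\| .
$$

For $e=\pm1$, let $\delta=\Lambda F^{-1/2}$ and $\eta=\min(1,d/\delta)$. Put $I_1=\int|H|\eta^2|u|^2$ and $I_2=\int_{d<\delta}|u|^2$. On $\{d<2\delta\}$, $|H|$ is comparable to $F$ if $F$ is large in terms of $\Lambda$. By (2.3) applied to $\eta u$, and the one-dimensional Poincaré inequality on the normals to the insulators,
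$$
I_1\le8\|Du\|^2+8\delta^{-2}I_2,\qquad I_2\le C\delta^2\|Du\|^2+CF^{-1}I_1 .
$$
For a large constant $\Lambda$, these give $\int|H||u|^2\le C\|Du\|^2$.

Summing over $e$ and using (2.2), we find $\int|H|\zeta^2\rho^2\le C\int(\zeta^2+|\nabla\zeta|^2)\rho^2$. The term $\zeta^2$ on the right is absorbed if $K_0$ is large. Now take
$$
\zeta=\eta_0(|H|/K')\exp\big(\alpha\epsilon^{-1}(|H|^{3/2}-(8K')^{3/2})_+\big),
$$
with $\eta_0=0$ on $[0,4]$ and $\eta_0=1$ on $[8,\infty)$. Then
$$
|\nabla\zeta|^2\le C\alpha^2|H|\zeta^2+C(\epsilon/K')^2\mathbf 1_{\{|H|\le8K'\}},
$$
and the last term has bounded integral. For small $\alpha$ we get $\int\zeta^2\rho^2\le C$, which implies (5.4). ∎

From now until the end of Proposition 5.4, suppose that $K$ is larger than a suitable constant. By (5.3), $F$ is then large as well. Set
$$
\ell=K/\epsilon\le CR,\qquad S=\{|H|\le20K\}.
$$
The diameter of $S$ is at most $C\ell$. We record two consequences of (5.4), with $K'=K$.

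First, apply (2.2) with the weight $e^{\alpha|H|/(2\epsilon)}$, cut off between $|H|=16K$ and $|H|=20K$. By Hölder's inequality,
$$
\|j\|_{L^2(U\setminus S)}+\|j\|_{L^{3/2}(U\setminus S)}\le C.\tag{5.5}
$$

Second, $\rho^2w$ and $\rho^2\phi$ have $L^2$ norm at most $CK$ on every unit disc. They are the Laplacians of $w-\operatorname{Re}H$ and $\operatorname{Im}g$. These two functions are bounded by $K+2$ and satisfy homogeneous Dirichlet and Neumann conditions respectively. Local $H^2$ estimates, with reflection at the corners, and $|B-w|\le2$ give
$$
|g_e(x)-g_e(y)|\le CK|x-y|^{1/2}+4.\tag{5.6}
$$
In particular, $|B|\ge F/C$ on $\{d\le2\delta_0\}$ for every sufficiently small constant $\delta_0$.

**Lemma 5.2.** *Let $u_e=f_e+\rho^2-2$ and $\theta_e=\min((u_e)_+,1)$. Then*
$$
\int_S\big(|\nabla\theta_e|^2+\theta_e|D\psi|^2\big)\le CK .
$$

*Proof.* We drop the index of $u_e$ and $\theta_e$, and assume $S\ne\emptyset$. Let $\zeta$ equal $1$ on $S$ and be supported in a disc of radius $C\ell$, with $|\nabla^k\zeta|\le C\ell^{-k}$ for $k=1,2$. On its support $|f|\le CK$. Put $\eta=1$ if $e=\pm i$, and $\eta=\min(1,d/\delta_0)$ if $e=\pm1$. Then $\eta V_e\cdot\nu=0$ on $\partial U$. By (5.1),
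$$
I:=\int\zeta^2\eta\big(|\nabla\theta|^2+\theta\Delta u\big)=\int_{\partial U}\zeta^2\eta\theta\,\partial_sf_{ie}-\int\eta\theta\,\nabla u\cdot\nabla\zeta^2-\int\zeta^2\theta\,\nabla u\cdot\nabla\eta ,
$$
where $\partial_s$ is the tangential derivative. By (5.2), $\theta\Delta u\ge\theta(|D\psi|^2+\rho^2u)\ge0$.

The first term on the right is at most $CK$. For $e=\pm i$ this follows from $|\partial_sB|\le C\epsilon$. For $e=\pm1$, the function $u=\pm B-2$ is monotone on each contact. So $\zeta^2\eta\theta$ has total variation at most $C$ on $\partial U$, and we integrate by parts.

In the second term write $\theta\nabla u=\nabla\Psi(u)$, where $0\le\Psi(u)\le CK$. Integration by parts bounds this term by $CK$.

The third term occurs only for $e=\pm1$. On $\{d\le2\delta_0\}$, $\theta$ is locally constant with values $0$ or $1$, and $u\ge F/C$ where $\theta=1$. Substitute (5.1). After an integration by parts, the contribution of $\nabla^\perp f_{ie}$ is at most
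$$
CK\Big(\int|\nabla\zeta||\nabla\eta|+\int_{\partial U}|\partial_s\eta|\Big)\le CK .
$$
To treat $V_e$, let $\zeta'=\zeta\theta\,\eta_1(d)$, with $\eta_1=1$ on $[0,\delta_0]$ and $\eta_1=0$ on $[2\delta_0,\infty)$. For small $\delta_0$, Friedrichs' inequality gives $\|\zeta'\psi\|\le\frac12\|D(\zeta'\psi)\|$. Then (2.2) yields
$$
\int_{d<\delta_0}\zeta^2\theta\big(|D\psi|^2+\rho^2\big)\le C\|\psi\nabla\zeta'\|^2\le C+C\int_{\delta_0<d<2\delta_0}\zeta^2\theta\rho^2\le C+\frac CF\,I.\tag{5.7}
$$
Altogether $I\le CK+CI/F$, so $I\le CK$. With (5.7), this proves the lemma. ∎

We next truncate $f$ near its small values, an idea suggested by Radó's theorem on functions that are holomorphic off their zero set.

**Lemma 5.3.** *There exist $\hat g\in H^1(U)$ and $a\in\mathbb R$ such that $|g-\hat g|\le C$, $\operatorname{Re}\hat g\in H_0^1(U)$, and*
$$
\|\nabla\hat g\|_2\le C\sqrt K,\qquad\|\hat g-ia\|_6\le C\sqrt K\,\ell^{1/3}.
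$$

*Proof.* Let $\chi=\prod_e(1-\theta_e)$. Where $\chi\ne0$ we have $|B|,|\phi|<3$, so $\chi$ is supported in $S$. Let $\beta$ be $\operatorname{Re}H$ truncated to $[-3,3]$, and set
$$
\hat g=g-\chi(f-\beta).
$$
Then $|g-\hat g|\le C$. On $\partial U$ we have $B=\beta$ wherever $\chi\ne0$, so $\operatorname{Re}\hat g=0$ there. Moreover,
$$
|\bar\partial\hat g|\le(1-\chi)|j|+C|\nabla\chi|+\chi|\nabla\beta| .
$$
By a change of variables, $\int_S|\nabla\beta|^2\le CK$. Since $1-\chi\le\sum_e\theta_e$, Lemma 5.2 gives $\|\bar\partial\hat g\|_{L^2(S)}\le C\sqrt K$. Together with (5.5) and $|S|\le C\ell^2$, this yields
$$
\|\bar\partial\hat g\|_2\le C\sqrt K,\qquad\|\bar\partial\hat g\|_{3/2}\le C\sqrt K\,\ell^{1/3}.
$$

In a bounded Lipschitz planar domain, the solution $z\in H^1_0$ of $\Delta z=\operatorname{div}G$ satisfies $\|\nabla z\|_p\le C\|G\|_p$ for $p=2$ and $p=3/2$ [9]. The constant is invariant under dilations. Apply this to $\Delta\operatorname{Re}\hat g=4\operatorname{Re}\partial\bar\partial\hat g$, and recover $\nabla\operatorname{Im}\hat g$ from $\nabla\operatorname{Re}\hat g$ and $\bar\partial\hat g$. We get $\|\nabla\hat g\|_p\le C\|\bar\partial\hat g\|_p$ for both exponents. The Sobolev–Poincaré inequality, which is also dilation invariant, completes the proof. ∎

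Thus $g-ia$ has size $\sqrt K$ on average. It remains to exclude small spots where it has size $K$.

**Proposition 5.4.** *We have $K\le C$.*

*Proof.* Replace $H,g,\hat g$ by $H+ia$, $g-ia$, $\hat g-ia$, keeping the value of $K$. By the minimality of $K$, there are $e$ and $x_0\in\overline U$ with $g_e(x_0)\le-K$.

*Step 1: Choice of a box.* By (1.2), there is a bi-Lipschitz map $\Phi:\overline U\to[0,R]^2$ with constants independent of $R$. Set
$$
\varrho(x)=|\Phi(x)-\Phi(x_0)|_\infty,\qquad G_s=\{x\in U:\varrho(x)<s\}.
$$
Fix a constant $\delta$ so small that $\delta\ell\le R/2$ and $H$ oscillates by at most $K/10$ on $G_{\delta\ell}$. Let $r=\delta\ell$ if $e=\pm i$, and $r=\min(\delta\ell,\min_{\partial U}\varrho)$ if $e=\pm1$. By (5.6), $r\ge1/C$. We claim that
$$
\int_{G_r}\hat g_e^2\le CKr^2.\tag{5.8}
$$
If $r=\delta\ell$, this follows from the $L^6$ bound of Lemma 5.3. Otherwise $\hat g_e$ vanishes on a side of the box $G_r$, and (5.8) follows from Poincaré's inequality.

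*Step 2: The case $H_e(x_0)\le K/2$.* Let $u=-g_e+\rho^2-2K/3$. By (5.2) for $-e$, we have $\Delta u\ge\rho^2u$ in $G_r$. If $e=\pm i$, then also $\partial_\nu u=0$ on $\partial U$. So $u_+$ is a subsolution, and $u_+\le|\hat g_e|$. The local maximum estimate and (5.8) give $K/3\le u(x_0)\le C\sqrt K$. Hence $K\le C$.

*Step 3: The case $H_e(x_0)>K/2$.* Let
$$
u=g_e+\rho^2+K/3,\qquad t=K/6,\qquad\theta=\min(u_+,t).
$$
By (5.2), $\Delta u\ge|D\psi|^2+\rho^2u$ in $G_r$. By (5.6), $\theta=0$ on a subset of $G_{r/2}$ of measure at least $1/C$. On the other hand, $\theta=t$ wherever $|\hat g_e|\le K/10$, and by (5.8) this covers at least half of $G_{r/2}$. Poincaré's inequality therefore gives
$$
K^2\le Cr^2\int_{G_{r/2}}|\nabla\theta|^2.\tag{5.9}
$$

For $r/2<s<r$, the image under $\Phi$ of $\{\varrho=s\}$ consists of at most four segments, each of length comparable to $r$. The one-dimensional Sobolev inequality on these segments, (5.8) and Lemma 5.3 give
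$$
\int_{r/2}^r\sup_{\varrho=s}\hat g_e^2\,ds\le CKr .
$$
Hence the set $\mathcal G$ of those $s\in(r/2,r)$ for which $u\ge t$ on $\{\varrho=s\}$ has measure at least $r/4$.

Define $\chi=\exp\big(\alpha|\mathcal G\cap(\varrho,\infty)|\big)-1$. It vanishes outside $G_r$, and $\nabla\chi=0$ almost everywhere outside $\{\varrho\in\mathcal G\}$. If $e=\pm1$, then $\chi=0$ on $\partial U$. If $e=\pm i$, then $\partial_\nu u=g_{ie}=0$ on $\partial U$. In both cases Green's formula has no boundary term, and $\int\nabla^\perp g_{ie}\cdot\nabla\chi=0$. By (5.1) for $g$,
$$
\int\chi\big(|\nabla\theta|^2+\theta\Delta u\big)=-t\int V_e\cdot\nabla\chi\le C\alpha t\int_{\varrho\in\mathcal G}(\chi+1)\rho|D\psi| .
$$
We have $\theta\Delta u\ge0$ in $G_r$, and $\theta\Delta u\ge2t\rho|D\psi|$ on $\{\varrho\in\mathcal G\}$. So for a small constant $\alpha$, the part of the right side containing $\chi$ is absorbed. By (2.2) and $r\ge1/C$, we have $\int_{G_r}\rho|D\psi|\le Cr^2$. Consequently
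$$
(e^{\alpha r/4}-1)\int_{G_{r/2}}|\nabla\theta|^2\le CKr^2 .
$$
With (5.9), this gives $K\le Cr^4/(e^{\alpha r/4}-1)\le C$. ∎

*Proof of Theorem 1.4.* Proposition 5.4 is (1.4). If $F<K_0$, the domain of integration in (1.5) is empty for large $C$. So assume $F\ge K_0$.

Let $x_R$ minimize $|H|$ on the arc $\{\operatorname{Re}H=0\}$. By (1.2), each $x\in U$ lies within $C|H(x)|/\epsilon$ of a point $x'$ of this arc. Then $|H(x')|\le C|H(x)|$, and
$$
\epsilon|x'-x_R|\le C|H(x')-H(x_R)|\le2C|H(x')| .
$$
Hence $\epsilon|x-x_R|\le C|H(x)|$. Lemma 5.1, with $K'$ a constant, now gives (1.5).

Finally, let $F=R^\gamma$ and let $\mathcal K\subset\Omega\setminus B_n^{-1}(0)$ be compact. On $R\mathcal K$ we have $|x-x_R|\ge R/C_{\mathcal K}$, which exceeds $CR/F$ for large $R$. So (1.5) yields $\int_{R\mathcal K}|\psi|^2\le C\exp(-\alpha_{\mathcal K}R^{1+\gamma/2})$. ∎
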